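# The Query Complexity of Simulating Stochastic Differential Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many evaluations of the coefficients are needed to simulate a stochastic differential equation when the driving Brownian motion is available for free. Suppose that the drift has Hölder smoothness $s\ge1$, the diffusion coefficient has smoothness $r\ge 1$, and the noise has dimension $m$. In state dimension at least five, the smallest pathwise error achievable with $n$ queries is of exact order $\delta_n^r+n^{-1/2}\delta_n^s$. Here $\delta_n$ is of order $n^{-2/3}$, $(n\log n)^{-1/2}$ or $n^{-1/2}$ according as $m=1$, $m=2$ or $m\ge3$. The upper bound is dimension-free, and the lower bound covers all adaptive randomized algorithms. In high dimension, the lower bound persists when only the law of the solution is required.

## 1. Introduction

Stochastic differential equations are simulated throughout molecular dynamics, finance and machine learning. In many of these applications, the coefficients are computed by an expensive routine, such as a force field, a pass over a data set or a neural network. Gaussian random variables cost almost nothing by comparison. The natural measure of cost is then the number of points at which the coefficients are evaluated.

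For ordinary differential equations, this cost is well understood. If the vector field has smoothness $s$, the best deterministic error with $n$ evaluations is of order $n^{-s}$. Evaluating the field at random times improves it to $n^{-s-1/2}$, which is optimal [1–3].

The corresponding theory for stochastic equations concentrates on a different resource. Since Clark and Cameron [4], lower bounds have mostly been obtained by limiting what the algorithm observes of the Brownian path [5, 6]. This includes the work on stochastic integration in [7], where values of both the integrand and the path are charged. Randomizing the drift is known to help [8, 9], and Cao, Lu and Wang [10] proved that the randomized midpoint method of [9] is optimal for the kinetic Langevin diffusion, counting gradient and Brownian queries together. For general equations, to our knowledge, the complexity in terms of coefficient evaluations alone has not been determined. Our contributions are as follows.

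- **An algorithm that reuses its queries.** Algorithm 1 combines a table of past evaluations with a randomized correction of the drift. Theorem 1 bounds its error and cost with universal constants. For noise of dimension one or two, it improves on the rates of the Euler–Maruyama, Milstein and randomized Milstein schemes.
- **Matching lower bounds.** Theorem 2 shows that these rates are optimal for every smoothness and every noise dimension, including the logarithm in dimension two.
- **Limits on approximation in law.** In high dimension, the same lower bounds hold in Wasserstein distance. Theorem 3 gives a version for invariant distributions. Theorem 4 shows that, without derivatives, the Euler–Maruyama scheme is optimal even for linear equations.

These results answer the following question:

*How many evaluations of the drift and the diffusion coefficient does it take to reach a given accuracy?*

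We consider two notions of accuracy.

**Pathwise approximation:** the output must be close in mean square to the solution driven by the given Brownian path.

**Approximation in law:** the distribution of the output must be close to that of the solution in Wasserstein distance.

**Notation.** We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix. Derivatives carry the induced norm of multilinear maps. We set $\|\xi\|_{\mathbb L_2}=(\mathbb E|\xi|^2)^{1/2}$ and denote the law of $\xi$ by $\mathcal L(\xi)$. The distance $\mathsf W_1(\mu,\nu)$ is the infimum of $\mathbb E|\xi-\xi'|$ over couplings of $\mu$ and $\nu$. Positive constants $c,C$ may change from line to line. They depend at most on $s$ and $r$, as do the constants implicit in $\asymp$.

## 2. Tabulation with a randomized drift correction

Let $W$ be a standard Brownian motion in $\mathbb R^m$. Given $b:\mathbb R^p\to\mathbb R^p$ and $\sigma:\mathbb R^p\to\mathbb R^{p\times m}$, consider
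$$
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=0,\quad t\in[0,1]. \tag{1}
$$
For real $s\ge1$, put $j=\lceil s\rceil-1$. Let $\mathcal C^s$ be the class of functions whose derivatives of orders $0,\dots,j$ are bounded by one, and whose $j$-th derivative is $(s-j)$-Hölder with constant one. Every $f\in\mathcal C^s$ is 1-Lipschitz. Its Taylor polynomial $T_zf$ of degree $j$ at $z$ satisfies
$$
|f(x)-T_zf(x)|\le|x-z|^s. \tag{2}
$$

**Assumption 1.** We have $b\in\mathcal C^s$ and $\sigma\in\mathcal C^r$ for some $s,r\ge1$. We also allow $r=\infty$, meaning that $\sigma$ is constant with $|\sigma|\le1$. In that case, every power with exponent $r$ is read as zero.

An algorithm knows the whole path of $W$ and may use further independent randomness. It learns about $b$ and $\sigma$ only through adaptively chosen queries. A query at $x$ returns $T_xb$ and $T_x\sigma$. For $s=r=1$, these are just the values $b(x)$ and $\sigma(x)$. The algorithm has *budget* $n$ if its expected number of queries is at most $n$ for every admissible equation.

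A Brownian path in low dimension often returns close to places it has already visited. We exploit this by storing each query and reusing it within distance $\delta$. Tables of this kind are used in computational chemistry [11], and local surrogates are used in Markov chain Monte Carlo [12].

By (2), the table approximates the drift to within $\delta^s$. To prevent these errors from accumulating, we evaluate the true drift at about $n$ random times and add an unbiased correction. This is the separation of the main part familiar from randomized ODE solvers [2, 3].

---

**Algorithm 1.** Tabulated Euler scheme with randomized drift correction

**Input:** radius $\delta$, correction rate $n$, number of steps $K\ge n$.

**Output:** $Y_0,\dots,Y_K$.

Set $h=1/K$ and $Y_0=0$, and start with an empty table. For $k=0,\dots,K-1$:

1. If no stored point is within distance $\delta$ of $Y_k$, query at $Y_k$ and store the point with its answer.
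2. Let $z$ be the earliest stored point within distance $\delta$ of $Y_k$. Set $\tilde b_k=T_zb(Y_k)$ and $\tilde\sigma_k=T_z\sigma(Y_k)$.
3. Draw an independent $\eta_k\sim\mathrm{Bernoulli}(nh)$. If $\eta_k=1$, query $b(Y_k)$ without storing it.
4. With $\Delta_kW=W_{(k+1)h}-W_{kh}$, set
$$
Y_{k+1}=Y_k+h\tilde b_k+\frac{\eta_k}{n}\big(b(Y_k)-\tilde b_k\big)+\tilde\sigma_k\,\Delta_kW.
$$

---

The size of the table is governed by the number of $\delta$-balls needed to cover the graph of the noise. Define
$$
N_m(\delta)=\begin{cases}\delta^{-3/2},&m=1,\\ \delta^{-2}/\log(e/\delta),&m=2,\\ \delta^{-2},&m\ge3,\end{cases}
\qquad
\delta_n=\begin{cases}n^{-2/3},&m=1,\\ (n\log(en))^{-1/2},&m=2,\\ n^{-1/2},&m\ge3.\end{cases}
$$
These functions are inverse to each other up to constants:
$$
n/a\le N_m(a\delta_n)\le2n/a^2,\qquad 0<a\le1,\quad n\ge1. \tag{3}
$$
For $m=2$, this follows from $\tfrac12\log(en)\le\log(e/(a\delta_n))\le a^{-1}\log(en)$. The other two cases are immediate.

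The guarantee for Algorithm 1 is given next. All proofs are in the appendices.

**Theorem 1.** *Let Assumption 1 hold, and let $0<\delta\le1/2$, $n\ge1$ and $K\ge\max(n,800/\delta)$. There is a universal constant $C$ such that*
$$
\Big\|\max_{k\le K}|Y_k-X_{k/K}|\Big\|_{\mathbb L_2}\le C\Big(\delta^r+\frac{\delta^s}{\sqrt n}+\frac1{\sqrt K}\Big),
$$
*and the expected number of queries is at most $n+CN_m(\delta)$.*

Neither bound depends on $p$. The bound on the number of queries does not depend on $K$ either, so the last error term can be made negligible.

## 3. Lower bounds for randomized algorithms

We now show that no algorithm makes better use of its queries. Define the minimal errors
$$
e_n^{\sf path}=\inf\sup\|\widehat X-X_1\|_{\mathbb L_2},\qquad
e_n^{\sf law}=\inf\sup\mathsf W_1\big(\mathcal L(\widehat X),\mathcal L(X_1)\big).
$$
The infima are over algorithms with budget $n\in\mathbb N$ and output $\widehat X$. The suprema are over equations satisfying Assumption 1 with given $p,m,s,r$. Clearly $e_n^{\sf law}\le e_n^{\sf path}$.

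**Theorem 2.** *For all $m,n\ge1$, the following hold.*

*(a) If $p\ge\min(m,3)+2$, then $e_n^{\sf path}\ge c\,(\delta_n^r+n^{-1/2}\delta_n^s)$.*

*(b) If $p\ge Cn^2$, then $e_n^{\sf law}\ge c\,(\delta_n^r+n^{-1/2}\delta_n^s)$.*

The hard instances are infinitely differentiable, and the theorem remains true if a query returns derivatives of all orders. The proof uses disjoint bumps with hidden coefficients, following Bakhvalov [13]. For (b), we attach a hidden direction to each bump. The solution then has a substantial component along many directions that the algorithm has never seen.

The same argument applies to sampling from an invariant distribution. If $\sigma\in\mathcal C^r$, the equation
$$
dX_t=-X_t\,dt+\sigma(X_t)\,dW_t \tag{4}
$$
contracts under synchronous coupling and has a unique invariant law $\pi_\sigma$.

**Theorem 3.** *Let $1\le r<\infty$, $m\ge3$ and $p\ge Cn^{3/2}$. For every algorithm with budget $n$, there is $\sigma\in\mathcal C^r$ such that*
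$$
\mathsf W_1\big(\mathcal L(\widehat X),\pi_\sigma\big)\ge c\,n^{-r/2}.
$$

For $r>1$, Algorithm 1 uses derivatives of $\sigma$. Our last theorem shows that they are indispensable for bounds that are uniform in both $p$ and $m$.

**Theorem 4.** *Consider (1) with $b=0$ and $\sigma$ affine and 1-Lipschitz, with $|\sigma(0)|\le1$. Suppose that a query at $x$ returns only $\sigma(x)$. If $m\ge Cn$ and $p\ge Cn^3$, then for every algorithm with budget $n$ there is such an equation for which*
$$
\mathsf W_1\big(\mathcal L(\widehat X),\mathcal L(X_1)\big)\ge c/\sqrt n.
$$

The Euler–Maruyama scheme attains this rate [14]. The hard instance is a high-dimensional version of the iterated integral used by Clark and Cameron [4]. In their argument, the algorithm does not know this integral. In ours it does, but it can only learn how the coefficient acts on a low-rank part of it.

Theorem 4 is consistent with the derivative-free schemes of order one in [15]. Those schemes evaluate different columns of $\sigma$ at different points, so the number of points per step grows with $m$.

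## 4. Discussion

We now combine the upper and lower bounds in the two settings of the introduction, and then comment on the cost model.

### 4.1. Consequences for pathwise approximation

**Corollary 1 (Optimal pathwise rate).** *If $p\ge\min(m,3)+2$, then*
$$
e_n^{\sf path}\asymp\delta_n^r+n^{-1/2}\delta_n^s.
$$

For the upper bound, apply Theorem 1 with $\delta=\delta_n/2$ and $K$ large. By (3), the budget is at most $Cn$, and we may replace $n$ by $\lfloor n/C\rfloor$. When $n<C$, the output $0$ has error at most two.

In three common cases, the optimal number of queries for error $\varepsilon$ has the following order.

| Coefficients | $m=1$ | $m=2$ | $m\ge3$ |
|---|---|---|---|
| $s=r=1$ | $\varepsilon^{-3/2}$ | $\varepsilon^{-2}/\log(1/\varepsilon)$ | $\varepsilon^{-2}$ |
| $s=1$, $2\le r\le\infty$ | $\varepsilon^{-6/7}$ | $\varepsilon^{-1}/\sqrt{\log(1/\varepsilon)}$ | $\varepsilon^{-1}$ |
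| $s=r=2$ | $\varepsilon^{-3/4}$ | $\varepsilon^{-1}/\log(1/\varepsilon)$ | $\varepsilon^{-1}$ |

The last column gives the rates of the Euler–Maruyama scheme, the randomized Milstein scheme [8] and the Milstein scheme [14], respectively. Each of these rates is therefore optimal exactly when the driving Brownian motion is transient. Randomization gains a factor $n^{-1/2}$ on the drift term and nothing on the diffusion term.

### 4.2. Consequences for approximation in law

**Corollary 2 (Optimal rate in Wasserstein distance).** *If $p\ge Cn^2$, then*
$$
e_n^{\sf law}\asymp e_n^{\sf path}\asymp\delta_n^r+n^{-1/2}\delta_n^s.
$$

In fixed dimension, under regularity and nondegeneracy assumptions, Wasserstein errors can be much smaller than pathwise errors [16, 17]. Corollary 2 shows that smoothness alone gives no such gain uniformly in the dimension. Likewise, by Theorem 3, sampling the invariant law of a contractive equation with Lipschitz multiplicative noise requires at least of order $\varepsilon^{-2}$ queries in high dimension. No randomized midpoint scheme can improve this order without further assumptions.

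Our hard instances have degenerate noise. The results do not determine the complexity in law of uniformly elliptic equations.

### 4.3. Query complexity versus arithmetic complexity

To reach error $\varepsilon$, Algorithm 1 takes of order $\varepsilon^{-2}$ steps. Each step consists of a search in the table, the evaluation of two stored polynomials and the generation of a Gaussian increment. The algorithm thus saves evaluations of the coefficients, but uses more arithmetic than the Euler–Maruyama scheme. It is suited to situations in which those evaluations dominate the cost. It uses no iterated integrals, whatever the smoothness.

## Appendix A. Proof of the upper bound

**Proof overview.** The scheme is an Euler scheme perturbed by a small martingale, which gives the error bound. To count the stored points, we divide time into epochs of length about $\delta$. During an epoch, the scheme stays within $\delta/4$ of an affine image of the Brownian path. Counting stored points then reduces to a packing problem for $W$.

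**Proof of Theorem 1.** Continue the scheme for all $k\ge0$. Let $\mathcal F_k$ be generated by $(W_t)_{t\le kh}$ and $\eta_0,\dots,\eta_{k-1}$. The update can be written as
$$
Y_{k+1}=Y_k+hb(Y_k)+\sigma(Y_k)\Delta_kW+\zeta_k, \tag{5}
$$
where
$$
\zeta_k=(\eta_k/n-h)\big(b(Y_k)-\tilde b_k\big)+\big(\tilde\sigma_k-\sigma(Y_k)\big)\Delta_kW.
$$
The variable $\eta_k/n$ has mean $h$ and variance at most $h/n$, and it is independent of $\Delta_kW$. Hence (2) gives
$$
\mathbb E[\zeta_k\mid\mathcal F_k]=0,\qquad
\mathbb E[|\zeta_k|^2\mid\mathcal F_k]\le h\rho^2,\qquad
\rho^2:=\delta^{2r}+\delta^{2s}/n. \tag{6}
$$
Note that $\rho\le\sqrt2\,\delta\le1$.

*The error.* Put $x_j=\|\max_{k\le j}|Y_k-X_{kh}|\|_{\mathbb L_2}$. By (1) and (5),
$$
Y_j-X_{jh}=\sum_{k<j}\int_{kh}^{(k+1)h}\Big[\big(b(Y_k)-b(X_t)\big)dt+\big(\sigma(Y_k)-\sigma(X_t)\big)dW_t\Big]+\sum_{k<j}\zeta_k.
$$
For $t\in[kh,(k+1)h]$, boundedness of the coefficients gives $\mathbb E|X_t-X_{kh}|^2\le4h$. Thus $\mathbb E|Y_k-X_t|^2\le2x_k^2+8h$. Apply the Cauchy–Schwarz inequality to the drift term and Doob's inequality to the two martingales. For $j\le K$, this yields
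$$
x_j^2\le3\Big(5h\sum_{k<j}(2x_k^2+8h)+4\rho^2\Big)\le30h\sum_{k<j}x_k^2+120h+12\rho^2.
$$
The discrete Gronwall inequality gives $x_K\le C(\rho+\sqrt h)$.

*The cost.* Step 3 makes $n$ queries on average, so it remains to count the stored points. Let $\ell=\lfloor\delta K/400\rfloor$ and $T=\ell h$, so that $\delta/800\le T\le\delta/400$. Starting from $\tau_0=0$, define
$$
R^{(j)}_k=Y_k-Y_{\tau_j}-\sigma(Y_{\tau_j})(W_{kh}-W_{\tau_jh}),\qquad k\ge\tau_j,
$$
$$
\tau_{j+1}=\inf\{k>\tau_j:|R^{(j)}_k|>\delta/4\}\wedge(\tau_j+\ell).
$$
For a set $E$, let $\mathrm{Pack}(E,\epsilon)$ be the largest size of a subset whose pairwise distances exceed $\epsilon$. We use two lemmas, which are proved in Section A.1.

**Lemma 1.** *The expected number of indices $j$ with $\tau_j<K$ is at most $C/\delta$.*

**Lemma 2.** *If $S$ is a matrix with $m$ columns and $|S|\le1$, then for $0<\delta\le1/2$,*
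$$
\mathbb E\,\mathrm{Pack}\big(\{SW_t:t\le\delta\},\delta/2\big)\le C\delta N_m(\delta).
$$

Suppose that $Y_k$ and $Y_{k'}$ are stored at distinct steps of the epoch $[\tau_j,\tau_{j+1})$. They are more than $\delta$ apart, and both remainders have norm at most $\delta/4$. Therefore
$$
|\sigma(Y_{\tau_j})(W_{kh}-W_{k'h})|>\delta/2.
$$
The increments of $W$ after time $\tau_jh$ are independent of $\mathcal F_{\tau_j}$. By Lemma 2, the conditional mean number of points stored during the epoch is at most $C\delta N_m(\delta)$. Since $\{\tau_j<K\}\in\mathcal F_{\tau_j}$, summing over $j$ and using Lemma 1 bounds the expected size of the table by $CN_m(\delta)$. ∎

### A.1. Proofs of the technical lemmas

**Proof of Lemma 1.** Condition on $\mathcal F_{\tau_j}$ and write $\tau=\tau_j$. For $\tau\le k\le\tau+\ell$, relations (5) and (6) give
$$
\|Y_k-Y_\tau\|_{\mathbb L_2}\le T+\sqrt T+\rho\sqrt T\le3\sqrt T.
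$$
Moreover,
$$
R_k^{(j)}=\sum_{i=\tau}^{k-1}\Big(hb(Y_i)+\big(\sigma(Y_i)-\sigma(Y_\tau)\big)\Delta_iW+\zeta_i\Big).
$$
Doob's inequality therefore implies
$$
\Big\|\max_{\tau\le k\le\tau+\ell}|R_k^{(j)}|\Big\|_{\mathbb L_2}\le T+6T+2\rho\sqrt T\le\frac{7\delta}{400}+\frac\delta{10}\le\frac\delta8.
$$
By Markov's inequality, $\tau_{j+1}=\tau_j+\ell$ with conditional probability at least $3/4$. Consequently,
$$
\frac{3\ell}4\sum_j\mathbb P(\tau_j<K)\le\mathbb E\sum_j\mathbf 1_{\{\tau_j<K\}}(\tau_{j+1}-\tau_j)\le K+\ell\le2K.
$$
Since $K/\ell\le800/\delta$, the claim follows. ∎

**Proof of Lemma 2.** For $m=1$, the packing number is at most $1+4\delta^{-1}\max_{t\le\delta}|W_t|$. Its mean is at most $1+8\delta^{-1/2}$.

For $m=2$, the matrix $S$ is a contraction, so it suffices to pack the path of $W$ itself. Discs of radius $\delta/4$ around the points of a packing are disjoint. By Brownian scaling, the mean packing number is at most $\pi^{-1}a(16/\delta)$, where $a(t)$ is the expected area of the unit neighborhood of a planar Brownian path run for time $t$. Spitzer [18] proved that $a(t)\sim2\pi t/\log t$ as $t\to\infty$. This gives the bound $C/(\delta\log(e/\delta))$.

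For $m\ge3$, let $t_0=0$, and let $t_{i+1}$ be the first time after $t_i$ at which $|S(W_t-W_{t_i})|=\delta/4$. Each interval $[t_i,t_{i+1}]$ contributes at most one point to a packing. Orthogonality of martingale increments gives
$$
(\delta/4)^2\,\mathbb E\,\#\{i\ge1:t_i\le\delta\}\le\mathbb E|SW_\delta|^2\le\delta.
$$
The mean packing number is thus at most $1+16/\delta$. ∎

## Appendix B. Proofs of the lower bounds

For $a\in\mathbb R^I$ and real $k\ge0$, let
$$
\mathrm{tail}_k(a)=\min_{\#J\le k}\Big(\sum_{i\notin J}a_i^2\Big)^{1/2}.
$$
This is the distance from $a$ to the $k$-sparse vectors, so it is 1-Lipschitz in $a$. We call a random vector $A$ *$(N,c_0)$-spread* if
$$
\mathbb P\big(\mathrm{tail}_{c_0N}(A)\ge c_0\ \text{ and }\ |A|\le1/c_0\big)\ge c_0.
$$
This property is preserved when $c_0$ decreases.

**Proof overview.** We construct equations in which one block of the solution equals $\gamma\sum_iA_iu_i$. The unit vectors $u_i$ are hidden in the coefficients, and each query reveals at most one of them. The weights $A_i$ depend only on the noise and are spread over about $N_m(\delta)$ indices. An algorithm with fewer queries misses a fixed proportion of the sum. In Theorem 4, low rank plays the role of sparsity.

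### B.1. Auxiliary lemmas

**Lemma 3 (Hidden directions).** *Let $A\in\mathbb R^I$ be a function of the noise that is $(N,c_0)$-spread, with $0<c_0<1$ and $N\ge4n/c_0^2$. For unit vectors $u_1,\dots,u_I\in\mathbb R^D$ and $\gamma>0$, put $y=\gamma\sum_iA_iu_i$. Suppose that the answer to each query depends on at most one $u_i$, whose index is determined by the query point. Then every algorithm with budget $n$ and output $\hat y$ satisfies the following.*

*(a) If $D=1$, then $\|\hat y-y\|_{\mathbb L_2}\ge\gamma c_0^2/2$ for some choice of the $u_i$.*

*(b) If $D=IL$ with $L=\lceil64/c_0^5\rceil$, then $\mathsf W_1(\mathcal L(\hat y),\mathcal L(y))\ge\gamma c_0^2/4$ for some choice of the $u_i$.*

We next define the weights. Let $d=\min(m,3)$, let $1/\delta$ be an even integer, and put $N=N_m(\delta)$. Tile $[0,1)\times[-1,1)^d$ by half-open cubes $Q_i$ of side $\delta$.

Fix a smooth function $\psi$ with values in $[0,1]$, compactly supported in the open unit cube and equal to one on the concentric cube of side $1/2$. Let $\psi_i$ be its translated and rescaled copy on $Q_i$. With $Z_t=(t,W_t^1,\dots,W_t^d)$, define
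$$
A_i^{b}=\sqrt N\int_0^1\psi_i(Z_t)\,dt,\qquad A_i^{\sigma}=\int_0^1\psi_i(Z_t)\,dW_t^1.
$$
For $m\ge3$, define cubes $Q_i'$ and bumps $\psi_i'$ in the same way on $[-1,1)^3$. Let $(B_t)_{t\in\mathbb R}$ be the stationary solution in $\mathbb R^3$ of $dB_t=-B_t\,dt+d(W^1_t,W^2_t,W^3_t)$, driven by a two-sided Brownian motion. Put
$$
A_i^{\pi}=\int_{-\infty}^0e^{t}\,\psi_i'(B_t)\,dW_t^1.
$$

**Lemma 4 (The weights are spread).** *There is a universal $c_0\in(0,1)$ such that $A^b$, $A^\sigma$ and, for $m\ge3$, $A^\pi$ are $(N,c_0)$-spread.*

### B.2. Proofs of Theorems 2 and 3

Take $c_0$ from Lemma 4, and let $1/\delta$ be the smallest even integer that is at least $4/(c_0^2\delta_n)$. Then $\delta=a\delta_n$ with $c_0^2/6\le a\le c_0^2/4$. By (3),
$$
4n/c_0^2\le N\le Cn. \tag{7}
$$

Given unit vectors $u_i\in\mathbb R^D$ and an exponent $\lambda\in\{s,r\}$ with $\lambda<\infty$, define
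$$
\beta_\lambda(x')=\alpha\delta^\lambda\sum_i\psi_i(2x')\,u_i.
$$
The supports are disjoint, so the $j$-th derivative of $\beta_\lambda$ is bounded by $\alpha C_j\delta^{\lambda-j}$, with $C_j$ independent of $D$ and $\delta$. For $j=\lceil\lambda\rceil-1$, the increment of this derivative over a distance $v$ is at most
$$
C\alpha\,\delta^{\lambda-j}\min(1,v/\delta)\le C\alpha\,v^{\lambda-j}.
$$
We can therefore fix $\alpha>0$, depending only on $s$ and $r$, such that $2\beta_\lambda\in\mathcal C^\lambda$. Near any point $x'$, the function $\beta_\lambda$ depends only on the vector $u_i$ of the cube containing $2x'$, if there is such a cube.

**Proof of Theorem 2.** Write the state as $(x',y)\in\mathbb R^{d+1}\times\mathbb R^D$, and consider the two equations
$$
dx'_t=\tfrac12\,dZ_t,\qquad dy_t=\beta_s(x'_t)\,dt, \tag{8}
$$
$$
dx'_t=\tfrac12\,dZ_t,\qquad dy_t=\beta_r(x'_t)\,dW^1_t. \tag{9}
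$$
In both, $|b|^2\le\frac14+\frac14$ and $|\sigma|^2\le\frac34+\frac14$, so Assumption 1 holds. Equation (8) has constant diffusion coefficient, and (9) is needed only when $r<\infty$. Their solutions satisfy, respectively,
$$
y_1=\frac{\alpha\delta^s}{\sqrt N}\sum_iA_i^bu_i,\qquad y_1=\alpha\delta^r\sum_iA_i^\sigma u_i.
$$
By (7) and Lemma 4, Lemma 3 applies to both families. It gives the lower bounds $cn^{-1/2}\delta_n^s$ and $c\delta_n^r$, and the larger of these is at least half their sum.

Part (a) uses dimension $d+2$. Part (b) uses dimension $d+1+IL$, where $I=2^d\delta^{-d-1}\le Cn^2$. Larger dimensions are obtained by adding coordinates that stay at zero. ∎

**Proof of Theorem 3.** Define $\beta_r$ on $\mathbb R^3$ using the bumps $\psi_i'$, and consider
$$
dx'_t=-x'_t\,dt+\tfrac12\,d(W_t^1,W_t^2,W_t^3),\qquad dy_t=-y_t\,dt+\beta_r(x'_t)\,dW_t^1.
$$
This equation has the form (4) with $\sigma\in\mathcal C^r$. Its stationary solution satisfies $x'_t=B_t/2$ and $y_0=\alpha\delta^r\sum_iA_i^\pi u_i$. Lemmas 3(b) and 4 give the lower bound $c\delta^r\ge cn^{-r/2}$. The dimension is $3+8\delta^{-3}L\le Cn^{3/2}$. ∎

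### B.3. Proof of Theorem 4

Set $k=10n$ and $q=48k$. Let $W$ and $W'$ now denote two independent $q$-dimensional blocks of the noise. For a linear isometry $U:\mathbb R^{q\times q}\to\mathbb R^D$, consider
$$
dx'_t=q^{-1/2}\,dW_t,\qquad dy_t=q^{-1/2}\,U\big(x'_t\,(dW'_t)^\top\big).
$$
The diffusion coefficient is affine and 1-Lipschitz, and has norm one at the origin. We have
$$
y_1=U(M),\qquad M=\frac1q\int_0^1W_t\,(dW'_t)^\top,\qquad \mathbb E|M|^2=\frac12.
$$
Let $d_k(\cdot)$ be the Frobenius distance to the matrices of rank at most $k$, and put $\tau=1/(12\pi\sqrt k)$.

*The solution is far from low rank.* The Karhunen–Loève expansion of $W$ gives
$$
M=\frac1q\sum_{j\ge1}\frac{g_j\,(g_j')^\top}{(j-\frac12)\pi},
$$
where the $g_j$ and $g_j'$ are independent standard Gaussian vectors in $\mathbb R^q$. Let $M_0$ be the sum of the first $3k$ terms.

By [19, Theorem II.13], the smallest singular value of a standard Gaussian $q\times3k$ matrix is below $\sqrt q-\sqrt{3k}-t$ with probability at most $e^{-t^2/2}$. Apply this with $t=\sqrt q/4$ to $(g_1,\dots,g_{3k})$ and $(g_1',\dots,g_{3k}')$. With probability at least $0.98$, both smallest singular values are at least $\sqrt q/2$. In that case $M_0$ has $3k$ singular values of size at least $1/(12\pi k)$, so $d_{2k}(M_0)\ge\tau$.

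The matrix $M-2M_0$ has the same law as $M$, and
$$
2\,d_{2k}(M_0)\le d_k(M)+d_k(M-2M_0).
$$
Hence $\mathbb P(d_k(M)\ge\tau)\ge0.49$. Since $\mathbb P(|M|>3)\le1/18$, we obtain
$$
\mathbb P\big(d_k(M)\ge\tau\ \text{ and }\ |M|\le3\big)\ge2/5. \tag{10}
$$

*The output is close to low rank.* Draw $U$ uniformly among isometries, independently of the noise and of the algorithm's randomness. Let $E$ be the space of matrices whose columns lie in the span of the $x'$-components of the query points. The answers determine, and are determined by, the restriction of $U$ to $E$.

Conditionally on everything the algorithm has seen, the restriction of $U$ to $E^\perp$ is a uniform isometry into $U(E)^\perp$. This follows from rotation invariance by induction on the queries, since each new subspace is determined by the earlier information. The projection of $U^\top\hat y$ on $E^\perp$ therefore has conditional mean square at most
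$$
|\hat y|^2\,\frac{q^2-\dim E}{D-\dim E}\le|\hat y|^2\,\frac{q^2}{D}.
$$
With probability at least $9/10$, the algorithm makes at most $k$ queries, and then every matrix in $E$ has rank at most $k$. Take $D=\lceil640q^2/\tau^2\rceil\le Cn^3$. Markov's inequality gives
$$
\mathbb P\big(|\hat y|\le4\ \text{ and }\ d_k(U^\top\hat y)>\tau/2\big)\le\frac1{10}+\frac{64q^2}{D\tau^2}\le\frac15. \tag{11}
$$

Fix a value of $U$ for which (11) holds. Under any coupling of $\hat y$ and $y_1$, with probability at least $1/5$ the event in (10) occurs for $M=U^\top y_1$ and the event in (11) does not. Then $|\hat y-y_1|\ge\min(1,\tau/2)=\tau/2$, because both $|\cdot|$ and $d_k(U^\top\cdot)$ are 1-Lipschitz. The Wasserstein distance is thus at least $\tau/10$. ∎

### B.4. Proofs of the technical lemmas

**Proof of Lemma 3.** Draw the $u_i$ independently of one another, of the noise and of the algorithm's randomness. We may assume that a query reveals the corresponding $u_i$ in full. Let $J$ be the set of revealed indices. Let $\mathcal G$ be generated by the noise, the algorithm's randomness and the revealed pairs $(i,u_i)$.

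Each decision of the algorithm depends only on vectors already revealed. Hence, given $\mathcal G$, the vectors $(u_i)_{i\notin J}$ remain independent with their original laws. Put $k=c_0N$. By Markov's inequality,
$$
\mathbb P(\#J>k)\le n/k\le c_0/4.
$$

(a) Let the $u_i$ be uniform signs. Since $\hat y$ and $A$ are $\mathcal G$-measurable,
$$
\mathbb E|\hat y-y|^2\ge\mathbb E\operatorname{Var}(y\mid\mathcal G)=\gamma^2\,\mathbb E\sum_{i\notin J}A_i^2\ge\gamma^2c_0^2\cdot\frac{3c_0}4.
$$
Some choice of signs gives at least this mean square error.

(b) Divide the coordinates of $\mathbb R^D$ into $I$ blocks of size $L$. Let $u_i$ be uniform among the standard basis vectors of block $i$. The map $Pv=(\langle u_i,v\rangle)_{i\le I}$ is a contraction, and the target satisfies $P(y/\gamma)=A$ and $|y/\gamma|=|A|$.

Put $v=\hat y/\gamma$. On the event $\#J\le k$, we have $\mathrm{tail}_k(Pv)^2\le\sum_{i\notin J}\langle u_i,v\rangle^2$. Given $\mathcal G$, this sum has mean at most $|v|^2/L$. Therefore
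$$
\mathbb P\big(|v|\le2/c_0\ \text{ and }\ \mathrm{tail}_k(Pv)>c_0/2\big)\le\frac{c_0}4+\frac{16}{c_0^4L}\le\frac{c_0}2. \tag{12}
$$
Fix vectors $u_i$ for which (12) holds, and take any coupling of $\hat y$ and $y$. With probability at least $c_0/2$, the event in (12) fails while $|y/\gamma|\le1/c_0$ and $\mathrm{tail}_k(Py/\gamma)\ge c_0$. Either the norms or the tails of $v$ and $y/\gamma$ then differ by at least $c_0/2$. Thus $|\hat y-y|\ge\gamma c_0/2$ on this event, which proves (b). ∎

**Proof of Lemma 4.** We first establish two estimates on the occupation of the cubes.

For $t\in[1/2,1]$, the density of $(W_t^1,\dots,W_t^d)$ on $[-1,1]^d$ is at least $(2\pi)^{-3/2}e^{-3}$. The concentric half-size cubes inside $[1/2,1)\times[-1,1)^d$ have total volume $1/4$. Hence
$$
\mathbb E\sum_i\int_0^1\psi_i(Z_t)^2\,dt\ge c_1:=\tfrac14(2\pi)^{-3/2}e^{-3}. \tag{13}
$$
Let $T_i$ be the time that $Z$ spends in $Q_i$. Two points in the same cube differ by at most $\delta$ in every coordinate, including time. Therefore
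$$
\mathbb E\sum_iT_i^2\le2\int_0^\delta\min\big(1,\delta/\sqrt v\big)^d\,dv\le\frac6N. \tag{14}
$$
Indeed, for $d=1,2,3$, the integral is at most $2\delta^{3/2}$, $\delta^2\log(e/\delta)$ and $3\delta^2$, respectively.

*The vector $A^b$.* Let $V$ be the number of cubes visited by $Z$. Apply Lemma 2 on each time interval of length $\delta$, with $S$ equal to $3^{-1/2}$ times the projection on the first $d$ coordinates. A maximal packing is a covering, so the spatial path in that interval is covered by at most $C\delta N$ balls of radius $\delta$ on average. Each ball meets at most $3^d$ spatial cubes. Summing over the $1/\delta$ intervals gives $\mathbb EV\le CN$.

The variable $H=N^{-1/2}\sum_iA_i^b$ lies in $[0,1]$ and has mean at least $c_1$ by (13). Thus $\mathbb P(H\ge c_1/2)\ge c_1/2$. Also, $\mathbb E|A^b|^2\le6$ by (14). By Markov's inequality, there is a universal $\Lambda$ such that, with probability at least $c_1/4$,
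$$
H\ge c_1/2,\qquad|A^b|\le\Lambda,\qquad V\le\Lambda N.
$$
At most $V$ coordinates of $A^b$ are nonzero. On this event, the Cauchy–Schwarz inequality therefore gives
$$
\frac{c_1\sqrt N}2\le\sum_iA_i^b\le\Lambda\sqrt k+\sqrt{\Lambda N}\;\mathrm{tail}_k(A^b).
$$
For $k\le(c_1/(4\Lambda))^2N$, the tail is at least $c_1/(4\sqrt\Lambda)$.

*The vector $A^\sigma$.* Write $A=A^\sigma$. It is the terminal value of a continuous martingale whose $i$-th coordinate has quadratic variation at most $T_i$, with $\sum_iT_i\le1$. By (13), (14) and the Burkholder–Davis–Gundy inequality in Hilbert space,
$$
\mathbb E|A|^2\ge c_1,\qquad\mathbb E|A|^4\le C,\qquad\mathbb E\sum_iA_i^4\le C/N. \tag{15}
$$
The Paley–Zygmund and Markov inequalities give universal constants $c_2,\Lambda'>0$ such that, with probability at least $c_2$,
$$
c_1/2\le|A|^2\le\Lambda',\qquad\sum_iA_i^4\le\Lambda'/N.
$$
On this event,
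$$
\mathrm{tail}_k(A)^2\ge|A|^2-\Big(k\sum_iA_i^4\Big)^{1/2}\ge\frac{c_1}2-\sqrt{\frac{k\Lambda'}N}.
$$
The right-hand side is at least $c_1/4$ for $k\le c_1^2N/(16\Lambda')$.

*The vector $A^\pi$.* It suffices to verify (15). The stationary density of $B$ on $[-1,1]^3$ is at least $\pi^{-3/2}e^{-3}$, and the half-size cubes have total volume one. Hence $\mathbb E|A^\pi|^2\ge c_1$.

The quadratic variation of the $i$-th coordinate is at most $T_i'=\int_{-\infty}^0e^{2t}\mathbf 1_{\{B_t\in Q_i'\}}\,dt$, and $\sum_iT_i'\le1/2$. Over a time $v$, the transition density of $B$ is bounded by $(\pi(1-e^{-2v}))^{-3/2}\le(v\wedge1)^{-3/2}$. Consequently,
$$
\mathbb E\sum_i(T_i')^2\le\frac12\int_0^\infty e^{-2v}\min\Big(1,\frac{\delta}{\sqrt{v\wedge1}}\Big)^3dv\le2\delta^2=\frac2N.
$$
The Burkholder–Davis–Gundy inequality gives (15) again.

Choosing $c_0$ small enough for all three cases completes the proof. ∎
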